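\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\vre}{\varepsilon}
\newcommand{\At}{A^{\top}}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title[Toral separated nets and the heat flow]{Straightening toral separated nets by the heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haynes, Kelly and Weiss proved that the separated nets arising from a generic linear $\R^d$-action on a torus are bi-Lipschitz equivalent (BL) to a lattice. They gave conditions under which these nets are bounded displacement equivalent (BD) to a lattice, and showed that BD can fail. We give a short, self-contained proof of these results. We let the net diffuse under the heat equation and follow the moving mass. This one construction yields both the BL and the BD maps, and replaces the criteria of Burago--Kleiner and Laczkovich. The estimate it requires comes from one application of Poisson summation.
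\end{abstract}

\maketitle

\section{Introduction}

A set $Y\subset\R^d$ is a \emph{separated net} if it is uniformly discrete and meets every ball of some fixed radius. It is \emph{BL to a lattice} if there is a bi-Lipschitz bijection $F$ from $Y$ onto a lattice, and \emph{BD to a lattice} if there is a bijection $F$ onto a lattice with $\sup_{y}|F(y)-y|<\infty$. Both properties are preserved by linear isomorphisms. By \cite{BK1,McM}, for $d\ge2$ a separated net need not have either of them.

Fix $1\le d<k$, put $n=k-d$, and let $\pi:\R^k\to\T^k=\R^k/\Z^k$ be the projection. A $d$-dimensional subspace $V\subset\R^k$, a point $x\in\R^k$ and a set $\cS\subset\T^k$ determine the set of visit times
\[
Y=\{v\in V:\pi(x+v)\in\cS\}.
\]
We call $\cS$ a \emph{bounded section} if $\cS=\sigma(B)$, where $B\subset\R^n$ is bounded and $\sigma$ is a $C^1$ map from a neighborhood of $\overline B$ to $\T^k$ which is transverse to $V$ and injective on $B$. The section is \emph{linear} if $\sigma$ is an affine map followed by $\pi$. Interior, boundary and shape of $\cS$ refer to those of $B$ (of its affine image, in the linear case), and $\dim_M$ is upper Minkowski dimension. Since the theorems concern separated nets, $Y$ is always taken to be uniformly discrete. This is automatic for the sections used in \cite{HKW}; see Remark \ref{rem:conv}.

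We prove the two main theorems of Haynes, Kelly and Weiss \cite[Theorems 1.1 and 1.2]{HKW}, in the following form.

\begin{thm}\label{thm:BL}
For almost every $V$, the following holds for all $x$. If $\cS$ is a bounded section with nonempty interior and $\dim_M\partial\cS<n$, then $Y$ is BL to a lattice.
\end{thm}

\begin{thm}\label{thm:BD}
\leavevmode
\begin{enumerate}
\item For almost every $V$, the following holds for all $x$. If $\cS$ is a bounded section with nonempty interior and $\dim_M\partial\cS<n-n/d$, then $Y$ is BD to a lattice. In particular this applies when $\dim_M\partial\cS=n-1$ and $d>k/2$.
\item Let $d\ge2$. For almost every $V$, the following holds for all $x$. If $\cS$ is a linear section which is a box with edges parallel to $n$ of the coordinate axes, then $Y$ is BD to a lattice.
\item For almost every parallelotope $\cS$ there is a residual set of $V$ such that, for all $x$, the net $Y$ is not BD to a lattice.
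\end{enumerate}
\end{thm}

Part (1) is slightly stronger than its counterpart in \cite{HKW}, which assumes that $\cS$ is linear, $\dim_M\partial\cS=n-1$ and $d>(k+1)/2$.

The proofs in \cite{HKW} count points of $Y$ in cubes, by means of Selberg's extremal functions, an Erd\H os--Tur\'an inequality, and approximation of the section by boxes. The counts are then fed into two separate theories. For BL this is the criterion of Burago and Kleiner \cite{BK2}, extended to all $d$ in \cite{ACG}. For BD it is Laczkovich's criterion, together with his dyadic decomposition theorem \cite{Lac}. Koivusalo and Lagac\'e \cite{KL} later obtained the counts needed for BL by smoothing and Poisson summation, under a much weaker Diophantine condition; they too conclude with \cite{BK2,ACG}.

Here cubes are replaced by the heat kernel
\[
g_t(v)=(4\pi t)^{-d/2}e^{-|v|^2/4t},\qquad v\in\R^d,
\]
and this shortens both halves of the argument. Gaussian averages are easier to estimate than counts in cubes. Moreover the heat equation comes with a velocity field, whose flow carries the net to the uniform density. The flow is bi-Lipschitz if the Gaussian averages converge at any power rate, and it moves points a bounded distance if they converge at a power rate faster than $t^{-1/2}$ (Theorem \ref{thm:flow}). Apart from textbook analysis, the only result we quote is Hall's marriage theorem.

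To state the estimate, let $A$ be a real $n\times d$ matrix; in the application $V$ is its graph. Write $\|\xi\|$ for the distance from $\xi\in\R^d$ to $\Z^d$, and $H(m)=\prod_{i}\max(1,|m_i|)$ for $m\in\Z^n$. We call $A$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\sum_{m\in\Z^n\sm\{0\}}\frac1{H(m)^{1+\vre}\,\|\At m\|^{d-\vre}}<\infty
\qquad\text{for every rational }\vre\in(0,1).
\end{equation}
For a bounded set $W\subset\R^n$, with indicator function $\chi_W$, and for $\theta\in\R^n$, put
\[
f_W(\theta)=\sum_{p\in\Z^n}\chi_W(\theta-p),\qquad
\nu_{W,\theta}=\sum_{q\in\Z^d}f_W(\theta+Aq)\,\delta_q .
\]
Lebesgue measure is written $|W|$.

\begin{thm}\label{thm:equi}
Let $A$ be admissible and let $W\subset\R^n$ be bounded. Suppose that either
\begin{itemize}
\item[(a)] $\dim_M\partial W\le s$, where $n-1\le s<n$, and $\kappa<d(n-s)/n$; or
\item[(b)] $W$ is a box with edges parallel to the coordinate axes, and $\kappa<d$.
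\end{itemize}
Then there is $C$ such that $\big\|g_t*\nu_{W,\theta}-|W|\big\|_\infty\le Ct^{-\kappa/2}$ for all $t\ge1$ and all $\theta$.
\end{thm}

Most of the ingredients have a history. Prescribing a Jacobian by a flow is Moser's method \cite{Mos}. The heat equation was used to generate such flows by Otto and Villani \cite{OV} and by Aviny\'o, Sol\`a-Morales and Val\`encia \cite{ASV}, and our Lipschitz bound and passage to the limit follow Kim and Milman \cite{KM}. The step from a Jacobian to a matching is that of \cite{McM,BK2}, and the relation between BD and bounded vector fields appears in Sodin and Tsirelson \cite{ST}. The reduction to $\Z^d$ is standard (see \cite{Hay16}). The proof of Theorem \ref{thm:equi} is closest to \cite{KL}, and \eqref{eq:adm} is verified by Schmidt's averaging argument \cite{Sch}, as in \cite{HKW}, but without logarithmic factors. For Theorem \ref{thm:BD}(3) we keep from \cite{HKW} the idea of perturbing rational subspaces, and combine it with a Fourier obstruction of the kind familiar for bounded remainder sets \cite{Pet,GL}. We are not aware of an earlier use of the heat flow to straighten a net.

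For non-generic $V$ the picture is different. Haynes has recently constructed a cut-and-project set which is not BL to a lattice \cite{Hay26a}, and has shown that no Diophantine condition is needed for interval windows when $(d,k)=(2,3)$ \cite{Hay26b}. See \cite{SS} for a survey of the subject.

\subsection{Organization of the paper}
In \S\ref{sec:basics} we record the matching lemma and pass from sections to the measures $\nu_{W,\theta}$. The heat flow criterion is proved in \S\ref{sec:flow}, and Theorem \ref{thm:equi} in \S\ref{sec:equi}. They are combined in \S\ref{sec:proofs} to give the positive results, and \S\ref{sec:irreg} contains the proof of Theorem \ref{thm:BD}(3). Throughout, $e(z)=\exp(2\pi iz)$, $\widehat f(\xi)=\int f(w)e(-\xi\cdot w)\,dw$, and $X\ll X'$ means $X=O(X')$.

\section{Basics}\label{sec:basics}

\subsection{Matchings}
We use Hall's theorem in the following form \cite{Rado}: a locally finite bipartite graph has a perfect matching if every finite set of vertices on either side has at least as many neighbors as elements.

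\begin{lem}\label{lem:hall}
Let $w:I\times J\to[0,\infty)$ be a matrix in which each row and each column has finitely many nonzero entries and has sum $1$. Then there is a bijection $F:I\to J$ with $w(i,F(i))>0$ for all $i$.
\end{lem}

\begin{proof}
Join $i$ to $j$ when $w(i,j)>0$. If $I'\subset I$ is finite and $J'$ is its set of neighbors, then $\#I'=\sum_{I'\times J'}w\le\#J'$. The other side is symmetric.
\end{proof}

\subsection{Sections and windows}
Write $\R^k=\R^d\times\R^n$. The graphs $V=\{(v,Av):v\in\R^d\}$ form an open dense chart of full measure in the Grassmannian. For such $V$ we regard $Y$ as a subset of $\R^d$ through the coordinate $v$. The linear map
\[
P=P_A:\R^k\to\R^n,\qquad P(z',z'')=z''-Az',
\]
has kernel $V$. Note that if $B\subset\R^n$ is bounded and has nonempty interior then $\dim_M\partial B\ge n-1$, because the projection of $\partial B$ to a hyperplane has nonempty interior.

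\begin{prop}\label{prop:windows}
Let $\cS$ be a bounded section with nonempty interior, and let $\theta=Px$. There are bounded sets $W_1,\dots,W_r\subset\R^n$, at least one with nonempty interior and all with $\dim_M\partial W_i\le\dim_M\partial\cS$, and a map $q:Y\to\Z^d$, such that
\[
\sup_{y\in Y}|q(y)-y|<\infty\qquad\text{and}\qquad\sum_{y\in Y}\delta_{q(y)}=\sum_{i=1}^r\nu_{W_i,\theta}.
\]
If $\cS$ is linear we may take $r=1$ and $W_1=P(\widetilde\cS)$, where $\widetilde\cS\subset\R^k$ is the affine image of $B$.
\end{prop}

\begin{proof}
Cut $B$ into finitely many pieces $B_i$ by a grid of half-open cubes. If the grid is fine enough, then near each $\overline{B_i}$ the map $\sigma$ lifts to a map $\sigma_i$ into $\R^k$, and by transversality and the inverse function theorem $P\sigma_i$ is a $C^1$ diffeomorphism there. In the linear case no cutting is needed. Put $W_i=P\sigma_i(B_i)$. Then $\dim_M\partial W_i\le\max(\dim_M\partial B,n-1)=\dim_M\partial\cS$.

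A point $y$ lies in $Y$ if and only if
\begin{equation}\label{eq:visit}
x+(y,Ay)=\sigma_i(b)+(q,p)
\end{equation}
for some $i$, $b\in B_i$ and $(q,p)\in\Z^d\times\Z^n$. These data are unique, since $\sigma$ is injective on $B$. Let $q(y)=q$. The first $d$ coordinates of \eqref{eq:visit} show that $q(y)-y$ is bounded. Since $\ker P=V$, for given $i,b,q,p$ equation \eqref{eq:visit} has a (necessarily unique) solution $y$ exactly when $P\sigma_i(b)=\theta+Aq-p$. Hence the number of $y$ with $q(y)=q$ is $\sum_if_{W_i}(\theta+Aq)$.
\end{proof}

\begin{remark}\label{rem:conv}
Our conventions lose no generality. First, $Y$ is uniformly discrete whenever $\sigma$ is injective on $\overline B$. Otherwise compactness would contradict the local injectivity of $(v,b)\mapsto\pi(v)+\sigma(b)$ on $V\times\overline B$. It is also uniformly discrete whenever $\cS$ is linear. In that case a difference of two points of $Y$ is the $V$-component of an integer vector whose component along the section is bounded, and only finitely many such differences have length at most $1$.

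Second, suppose $\cS=\pi(\widetilde\cS)$ with $\widetilde\cS$ a bounded subset of a transverse plane, and $\pi$ is not injective on $\widetilde\cS$. Let $\Gamma$ be the group of integer vectors parallel to the plane, and let $D$ be a fundamental domain for $\Gamma$ in the plane which is the product of a half-open parallelotope and a subspace. Replacing $\widetilde\cS$ by the bounded set $(\widetilde\cS+\Gamma)\cap D$ restores injectivity, keeps the interior nonempty, and does not increase the dimension of the boundary. For a coordinate box, simply replace each side that does not inject into $\R/\Z$ by a half-open unit interval.
\end{remark}

\section{A heat flow criterion for BL and BD}\label{sec:flow}

\begin{thm}\label{thm:flow}
Let $Y\subset\R^d$ be uniformly discrete, let $q:Y\to\R^d$ satisfy $\sup_y|q(y)-y|<\infty$, and let $\nu=\sum_{y\in Y}\delta_{q(y)}$. Let $\lambda>0$ and put
\[
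E(t)=\|g_t*\nu-\lambda\|_\infty,\qquad\Lambda=\lambda^{-1/d}\Z^d .
\]
\begin{itemize}
\item[(i)] If $\int_1^\infty E(t)\,t^{-1}\,dt<\infty$, then $Y$ is BL to $\Lambda$.
\item[(ii)] If $\int_1^\infty E(t)\,t^{-1/2}\,dt<\infty$, then $Y$ is BD to $\Lambda$.
\end{itemize}
\end{thm}

\begin{proof}
The hypothesis of (i) holds in both cases. Unit balls have uniformly bounded $\nu$-measure, so $E(t)$ is finite. It is nonincreasing because $g_{t+t'}=g_{t'}*g_t$, and therefore it tends to $0$. Fixing $t$ with $g_t*\nu\ge\lambda/2$ and discarding the tail of $g_t$, we find $R$ such that every ball of radius $R$ contains some $q(y)$.

\smallskip
\emph{Step 1: the flow.} Let $\eta$ be a smooth, compactly supported probability density which is positive on the closed ball of radius $R$ about $0$. Put
\[
u_0=\eta*\nu,\qquad u_t=g_t*u_0,\qquad b_t=-\nabla u_t/u_t .
\]
The function $u_0$ is bounded below by a positive constant, and it and each of its derivatives are bounded. The same holds for $u_t$, uniformly in $t\ge0$. Also $\|u_t-\lambda\|_\infty\le E(t)$. For $j=1,2$ we have $D^ju_t=(D^jg_{t/2})*(u_{t/2}-\lambda)$ and $\|D^jg_{t/2}\|_1\ll t^{-j/2}$. Consequently, for $t\ge2$,
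\begin{equation}\label{eq:field}
\|b_t\|_\infty\ll t^{-1/2}E(t/2),\qquad\|Db_t\|_\infty\ll t^{-1}E(t/2),
\end{equation}
while both norms are bounded for $0\le t\le2$. Let $\Phi_t$ be the diffeomorphisms of $\R^d$ defined by $\partial_t\Phi_t=b_t\circ\Phi_t$, $\Phi_0=\mathrm{id}$. By Gr\"onwall's inequality every $\Phi_t$ is $K$-bi-Lipschitz, where
\[
K=\exp\int_0^\infty\|Db_t\|_\infty\,dt<\infty .
\]
The heat equation $\partial_tu_t=\Delta u_t$ can be written $\partial_tu_t+\operatorname{div}(u_tb_t)=0$. By Liouville's formula, this says that $(u_t\circ\Phi_t)\det D\Phi_t$ does not depend on $t$. So $\Phi_t$ pushes the measure $u_0(v)\,dv$ forward to $u_t(v)\,dv$.

\smallskip
\emph{Step 2: the limit.} By the Arzel\`a--Ascoli theorem, along some sequence $t\to\infty$ the maps $\Phi_t-\Phi_t(0)$ converge locally uniformly to a $K$-bi-Lipschitz map $\Phi$. For $\psi\in C_c(\R^d)$,
\[
\int\psi\big(\Phi_t(v)-\Phi_t(0)\big)u_0(v)\,dv=\int\psi\big(v-\Phi_t(0)\big)u_t(v)\,dv\longrightarrow\lambda\int\psi ,
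\]
and the integrands on the left are supported in a fixed ball. Hence $\Phi$ pushes $u_0(v)\,dv$ forward to $\lambda\,dv$. In case (ii), \eqref{eq:field} also gives
\begin{equation}\label{eq:disp}
\sup_v|\Phi(v)-v|\le2\int_0^\infty\|b_t\|_\infty\,dt<\infty .
\end{equation}

\smallskip
\emph{Step 3: the matching.} Tile $\R^d$ by the cubes $Q_\ell=\ell+[0,\lambda^{-1/d})^d$, $\ell\in\Lambda$, and set
\[
w(y,\ell)=\int_{\Phi^{-1}(Q_\ell)}\eta\big(v-q(y)\big)\,dv .
\]
Then $\sum_\ell w(y,\ell)=\int\eta=1$, and $\sum_yw(y,\ell)=\int_{\Phi^{-1}(Q_\ell)}u_0=\lambda|Q_\ell|=1$. Since $\eta$ has compact support and $\Phi$ is Lipschitz, there is a constant $C$ such that $w(y,\ell)>0$ implies $|\Phi(y)-\ell|\le C$. Both $\Phi(Y)$ and $\Lambda$ are uniformly discrete, so Lemma \ref{lem:hall} applies and gives a bijection $F:Y\to\Lambda$ with $|F(y)-\Phi(y)|\le C$. Thus
\[
|F(y)-F(y')|\le K|y-y'|+2C,\qquad|y-y'|\le K\big(|F(y)-F(y')|+2C\big).
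\]
As $Y$ and $\Lambda$ are uniformly discrete, the additive constants can be absorbed, and $F$ is bi-Lipschitz. In case (ii), $F(y)-y$ is bounded by \eqref{eq:disp}.
\end{proof}

\begin{remark}
Part (i) contains the criterion of \cite{BK2,ACG}. Take $q(y)=y$, and let $D_j$ be the supremum of $|\nu(Q)/|Q|-\lambda|$ over the cubes $Q$ of the grid of side $2^j$. Approximating the heat kernel at time $16^j$ by a constant on each such cube gives $E(16^j)\ll D_j+2^{-j}$. So $\sum_jD_j<\infty$ implies the hypothesis of (i).
\end{remark}

\section{Gaussian averages along the orbit}\label{sec:equi}

We first treat smooth functions in place of $f_W$.

\begin{lem}\label{lem:smooth}
Let $A$ be admissible, let $\vre\in(0,1)$ be rational, and let $t=T^2$ with $T\ge1$. For all $h\in C^\infty(\T^n)$, $\theta\in\R^n$ and $v\in\R^d$,
\[
\Big|\sum_{q\in\Z^d}h(\theta+Aq)\,g_t(v-q)-\widehat h(0)\Big|\ll T^{\vre-d}\max_{m\in\Z^n}H(m)^{1+\vre}|\widehat h(m)| ,
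\]
with an implied constant depending only on $A$ and $\vre$.
\end{lem}

\begin{proof}
Expand $h$ in its Fourier series and apply Poisson summation in $q$. The sum becomes
\[
\sum_{m\in\Z^n}\sum_{l\in\Z^d}\widehat h(m)\,\widehat{g_t}(l+\At m)\,e\big(m\cdot\theta+(l+\At m)\cdot v\big),
\]
and the term $m=0$, $l=0$ is $\widehat h(0)$. For $\zeta\ne0$,
\[
\widehat{g_t}(\zeta)=e^{-4\pi^2T^2|\zeta|^2}\ll(T|\zeta|)^{\vre-d}e^{-|\zeta|^2}.
\]
So the other terms with $m=0$ contribute $O(T^{\vre-d}|\widehat h(0)|)$, and each $m\ne0$ contributes $O(T^{\vre-d}|\widehat h(m)|\,\|\At m\|^{\vre-d})$. Sum over $m$ using \eqref{eq:adm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equi}]
In case (a) choose $a\in(0,n-s)$ with $\kappa<ad/n$; in case (b) let $a=1$. In both cases $a\le1$, and for $0<\rho\le1$ the $\rho$-neighborhood of $\partial W$ has measure $O(\rho^a)$. Let
\[
W^+=W+(-\rho,\rho)^n,\qquad W^-=\{w:w+(-\rho,\rho)^n\subset W\},
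\]
so that $W^-\subset W\subset W^+$ and $|W^+\sm W^-|\ll\rho^a$. Fix a smooth probability density $\varphi$ with compact support in $(-1,1)^n$, put $\varphi_\rho(w)=\rho^{-n}\varphi(w/\rho)$, and let $h^\pm$ be the $\Z^n$-periodizations of $\chi_{W^\pm}*\varphi_\rho$. Then
\[
h^-\le f_W\le h^+,\qquad\widehat{h^\pm}(m)=\widehat{\chi_{W^\pm}}(m)\,\widehat\varphi(\rho m),\qquad\widehat{h^\pm}(0)=|W|+O(\rho^a).
\]
Since $g_t$ is positive, Lemma \ref{lem:smooth} applied to $h^\pm$ gives, with $t=T^2$,
\begin{equation}\label{eq:sandwich}
\big\|g_t*\nu_{W,\theta}-|W|\big\|_\infty\ll\rho^a+T^{\vre-d}M,\qquad M=\max_{\pm,\,m}H(m)^{1+\vre}|\widehat{h^\pm}(m)| .
\end{equation}
The implied constants here and below are independent of $T,\rho,\theta,m$. To bound $M$ we use that $\widehat\varphi$ decays faster than any power, and that $H(m)\le|m|^n$ for $m\neq 0$. The term $m=0$ in $M$ is $O(1)$.

(a) Let $m\ne0$ and $z=m/(2|m|^2)$. Translating $W$ by $z$ reverses the sign of $\widehat{\chi_W}(m)$, and changes $W$ only within distance $|z|$ of $\partial W$. Hence $|\widehat{\chi_W}(m)|\ll|m|^{-a}$, and so $|\widehat{\chi_{W^\pm}}(m)|\ll|m|^{-a}+\rho^a$. With $N=n(1+\vre)>a$,
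\[
H(m)^{1+\vre}|\widehat{h^\pm}(m)|\ll\rho^{a-N}\big(|\rho m|^{N-a}+|\rho m|^N\big)|\widehat\varphi(\rho m)|\ll\rho^{a-N}.
\]
Thus $M\ll\rho^{a-N}$. For $\rho=T^{-(d-\vre)/N}$ the bound \eqref{eq:sandwich} is $O(T^{-a(d-\vre)/N})$, which is $O(T^{-\kappa})$ if $\vre$ is small.

(b) Now $W^\pm$ are boxes of bounded size (or empty), so $|\widehat{\chi_{W^\pm}}(m)|\ll1/H(m)$. Thus
\[
M\ll1+\max_m|m|^{n\vre}|\widehat\varphi(\rho m)|\ll\rho^{-n\vre}.
\]
For $\rho=T^{-d}$ the bound \eqref{eq:sandwich} is $O(T^{-d+\vre(1+nd)})$, which is $O(T^{-\kappa})$ if $\vre$ is small.
\end{proof}

\section{Proofs of Theorems \ref{thm:BL} and \ref{thm:BD}(1),(2)}\label{sec:proofs}

\begin{lem}\label{lem:ae}
Almost every $A$ is admissible.
\end{lem}

\begin{proof}
The sum in \eqref{eq:adm} depends only on the entries of $A$ modulo $1$, so we may regard $A$ as a point of $\T^{nd}$. For $m\ne0$ the map $A\mapsto\At m$ is a surjective homomorphism $\T^{nd}\to\T^d$, so it preserves Haar measure. The integral of the sum over $A$ is therefore
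\[
\sum_{m\ne0}H(m)^{-1-\vre}\int_{\T^d}\|\xi\|^{\vre-d}\,d\xi<\infty .
\]
There are only countably many $\vre$ to consider.
\end{proof}

It follows that almost every $V$ is the graph of an admissible matrix in each of the finitely many orderings of the coordinates of $\R^k$. Fix such a $V$, and any $x$.

\begin{proof}[Proof of Theorem \ref{thm:BL} and Theorem \ref{thm:BD}(1)]
Let $s=\dim_M\partial\cS$, so that $n-1\le s<n$. Take $W_i$ and $q$ from Proposition \ref{prop:windows}, and let $\lambda=\sum_i|W_i|>0$. Applying Theorem \ref{thm:equi}(a) to each $W_i$, we see that the function $E$ of Theorem \ref{thm:flow} satisfies $E(t)\ll t^{-\kappa/2}$ for every $\kappa<d(n-s)/n$. We can always take $\kappa>0$, so $Y$ is BL to a lattice. If $s<n-n/d$ we can take $\kappa>1$, so $Y$ is BD to a lattice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BD}(2)]
Order the coordinates so that the box $\widetilde\cS$ is parallel to $\{0\}\times\R^n$. Then $W=P(\widetilde\cS)$ is a box with edges parallel to the axes. Since $d\ge2$, Theorem \ref{thm:equi}(b) gives $E(t)\ll t^{-3/4}$ with $\lambda=|W|$, and Theorem \ref{thm:flow}(ii) applies.
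\end{proof}

\section{Irregularities of distribution}\label{sec:irreg}

A bounded displacement hardly affects exponential sums of low frequency, and a lattice has no nonzero low frequencies. This gives a necessary condition for BD.

\begin{lem}\label{lem:obstruction}
Suppose that $\At m\notin\Z^d$ for all nonzero $m\in\Z^n$. Let $\cS$ be a linear section which is a parallelotope, and let $W=P(\widetilde\cS)$. If $Y$ is BD to a lattice for some $x$, then there is $C$ such that $|\widehat{\chi_W}(m)|\le C\|\At m\|$ for all nonzero $m\in\Z^n$.
\end{lem}

\begin{proof}
Let $F:Y\to\Lambda$ be a bijection onto a lattice with $F(y)-y$ bounded, and take $q$ and $\theta$ from Proposition \ref{prop:windows}. Given $m\ne0$, choose $\xi\in\At m+\Z^d$ with $|\xi|=\|\At m\|>0$. Since $|\widehat{\chi_W}|\le|W|$, we may assume that $\xi$ is shorter than every nonzero vector of the dual lattice of $\Lambda$. Then $e(\xi\cdot\ell_0)\ne1$ for some $\ell_0\in\Lambda$.

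Let $Y_N=\{y\in Y:q(y)\in[1,N]^d\}$. By Weyl's criterion the points $\theta+Aq$, $q\in\{1,\dots,N\}^d$, become equidistributed in $\T^n$ as $N\to\infty$. As $f_W$ is Riemann integrable,
\[
\frac1{N^d}\sum_{y\in Y_N}e\big(-\xi\cdot q(y)\big)=\frac1{N^d}\sum_{q\in\{1,\dots,N\}^d}f_W(\theta+Aq)\,e(-m\cdot Aq)\longrightarrow e(m\cdot\theta)\,\widehat{\chi_W}(m).
\]
On the other hand, $F(Y_N)$ differs from $\Lambda\cap[1,N]^d$, and hence from $F(Y_N)+\ell_0$, in $O(N^{d-1})$ points. Since $e(\xi\cdot\ell_0)\ne1$, it follows that
\[
\frac1{N^d}\sum_{y\in Y_N}e\big(-\xi\cdot F(y)\big)\longrightarrow0 .
\]
The two sums over $Y_N$ have $O(N^d)$ terms, and corresponding terms differ by $O(|\xi|)$, with constants independent of $m$. Hence $|\widehat{\chi_W}(m)|\ll|\xi|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BD}(3)]
Let $\widetilde\cS\subset\R^k$ be a parallelotope with edge vectors $w_1,\dots,w_n$, on which $\pi$ is injective, and suppose that
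\begin{equation}\label{eq:edges}
\gamma\cdot w_i\notin\Z\sm\{0\}\qquad\text{for all }\gamma\in\Z^k\text{ and all }i.
\end{equation}
Almost every parallelotope qualifies. Indeed, almost every $n$-dimensional subspace contains no nonzero integer vector, and for any fixed edge directions \eqref{eq:edges} excludes only countably many lengths for each edge.

The matrices $A$ whose graph is transverse to $\widetilde\cS$ form an open dense set $\mathcal O$. For $A\in\mathcal O$ the set $W_A=P_A(\widetilde\cS)$ is a parallelotope with edges $P_Aw_i$, and $m\cdot P_Aw_i=\gamma\cdot w_i$, where $\gamma=(-\At m,m)$. Therefore
\[
|\widehat{\chi_{W_A}}(m)|=|W_A|\prod_{i=1}^n|\operatorname{sinc}(\gamma\cdot w_i)|,
\]
where $\operatorname{sinc}z=\sin(\pi z)/(\pi z)$ vanishes only on $\Z\sm\{0\}$. This expression is continuous in $A$, and by \eqref{eq:edges} it is positive whenever $\At m\in\Z^d$. So for each $j\ge1$ the set
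\[
\mathcal U_j=\big\{A\in\mathcal O:|\widehat{\chi_{W_A}}(m)|>j\|\At m\|\text{ for some }m\in\Z^n\sm\{0\}\big\}
\]
is open and contains every rational matrix in $\mathcal O$. In particular it is dense. The sets $\{A:\At m\notin\Z^d\}$, $m\ne0$, are open and dense too. The intersection of all these sets is residual, and for $A$ in this intersection Lemma \ref{lem:obstruction} shows that $Y$ is not BD to a lattice for any $x$.
\end{proof}

\end{document}
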